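\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The refined shrinking target property of rotations]
{A short proof of the refined shrinking target property of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~H.~Kim's criterion, in terms of an irrational
$\theta$ and a monotone increasing $\varphi(n)$, for
$$
\liminf_{n \to \infty} n \varphi(n) \| n\theta - s \| = 0
\text{ for almost every } s.
$$
The correlation estimates and second moment arguments of the earlier proofs
are replaced by a telescoping sum. We use only the basic properties of
convergents and the first Borel--Cantelli lemma.
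\end{abstract}

\maketitle

\section{Introduction}

Let $\theta$ be irrational and write $\|t\|$ for the distance from $t$ to
$\mathbb Z$. By a theorem of Minkowski (see \cite[Chapter III]{Cassels}),
every $s \notin \mathbb Z\theta + \mathbb Z$ satisfies
$\|n\theta - s\| < 1/(4|n|)$ for infinitely many integers $n$. For almost
every $s$ one can do better. Kurzweil \cite{Kurzweil} proved that the
irrationals of bounded type are exactly those for which, given any monotone
decreasing $\psi(n) > 0$ with divergent sum, almost every $s$ satisfies
\begin{equation}\label{Kurzweil}
\| n\theta - s \| < \psi(n) \quad \text{for infinitely many } n \in \mathbb N.
\end{equation}

For an arbitrary irrational $\theta$, D.~H.~Kim \cite{Kim07} showed that
$\liminf_n n\|n\theta - s\| = 0$ almost everywhere. In \cite{Kim} he
determined the monotone increasing $\varphi(n)$ such that
\begin{equation}\label{liminf}
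\liminf_{n \to \infty} n\varphi(n) \cdot \|n\theta - s\| = 0
\quad \text{for almost every } s.
\end{equation}
Fuchs and Kim \cite{FK} then found a criterion for \eqref{Kurzweil} valid for
every monotone $\psi(n)$, and derived the theorem of \cite{Kim} from it.
Recently T.~Kim and Neckrasov \cite{KN} obtained a criterion for arbitrary
matrices, under a regularity condition which $1/(n\varphi(n))$ satisfies.

All three proofs treat the divergence case by estimating pairwise
intersections and applying a second moment argument. In \cite{Kim} and
\cite{FK} this is done with the Denjoy--Koksma inequality and a quantitative
Borel--Cantelli lemma. In \cite{KN} it is done with lattice point counts, the
divergence Borel--Cantelli lemma and a separate zero-one law.

In this paper we prove Kim's theorem with none of these tools. Let $q_k$ be
the denominators of the convergents of $\theta$. Every arc of length $4/q_k$
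contains an arithmetic progression of orbit points, and the balls around them
cover a definite proportion of the arc. If a set of positive measure is never
covered, a telescoping sum shows that these proportions are summable. One
inequality then leads to Kim's series, without the case analysis of
\cite[Section 4]{Kim} and \cite[Section 4]{FK}.

The idea that earlier balls are too few to keep later balls from covering new
points is not ours. It is the key lemma of Boshernitzan and Chaika
\cite[Section 2]{BoCh}, who trace it to \cite[Lemma 4]{Kurzweil}. They assume
many well separated points at every geometric scale, which fails for general
$\theta$, and reach full measure by the Lebesgue density theorem. Here we use
only the scales $q_k$ and work inside the uncovered set, which gives full
measure directly. The truncation of the radii is taken from \cite{FK}.

In Section~\ref{sec2} we state the criterion for \eqref{liminf}
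(Theorem~\ref{thm}). In Section~\ref{sec3} we give the covering argument
(Lemma~\ref{cover}). Section~\ref{proof} completes the proof.

\section{Main Theorem}\label{sec2}

We may take $0 < \theta < 1$. Let $p_k/q_k$, $k \ge 0$, be its convergents,
so that $1 = q_0 \le q_1 < q_2 < \cdots$. All that we need about them
(see \cite{Khinchin}) is
\begin{equation}\label{cf}
\gcd(p_k,q_k) = 1, \qquad
\frac{1}{2q_{k+1}} < |q_k\theta - p_k| < \frac{1}{q_{k+1}}, \qquad
q_{k+2} \ge 2q_k.
\end{equation}
Monotonicity is always meant in the weak sense.

\begin{theorem}[Kim \cite{Kim}]\label{thm}
Let $\theta$ be irrational, and let $\varphi(n)$ be positive and monotone
increasing, with $\varphi(n) > 1$ for some $n$. If
\begin{equation}\label{condition}
\sum_{k=0}^\infty
\frac{\log \left( \min ( \varphi(q_k), q_{k+1}/q_k) \right)}{\varphi(q_k)}
= \infty,
\end{equation}
then $\liminf_{n\to\infty} n\varphi(n) \|n\theta - s\| = 0$ for almost every
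$s$. Otherwise this limit inferior is $\infty$ for almost every $s$.
In particular, \eqref{liminf} and \eqref{condition} are equivalent.
\end{theorem}

\begin{remark}
The hypothesis that $\varphi(n) > 1$ for some $n$ is implicit in \cite{Kim},
where the proof assumes $\varphi \ge 4$. It cannot be omitted. For
$\varphi \equiv 2$, condition \eqref{condition} holds by
Proposition~\ref{series}(ii) below. So the theorem gives \eqref{liminf} for
this function, and hence for every bounded $\varphi$. But if
$\varphi \le 1$, the series in \eqref{condition} has no positive term.
\end{remark}

Changing finitely many values of $\varphi$ affects neither
\eqref{condition} nor the limit inferior, so we assume from now on that
$\varphi(1) > 1$. Put
$$
\varphi_k := \varphi(q_k), \qquad m_k := \min(\varphi_k, q_{k+1}/q_k),
$$
and note that $1 \le m_k \le \varphi_k$. Part (i) of the next proposition is
\cite[Proposition 2.4]{Kim}, with a shorter proof. The pairing of consecutive
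terms in part (ii) appears in the proof of \cite[Theorem 3.1]{Kim}.

\begin{proposition}\label{series}
{\rm (i)} If \eqref{condition} holds, then
$\sum_k (\log m_k)/\varphi_{k+1} = \infty$.

{\rm (ii)} If \eqref{condition} fails, then $\sum_k 1/\varphi_k < \infty$.
\end{proposition}

\begin{proof}
(i) Since $m_k \le \varphi_k$, we have
$$
\sum_{k=0}^\infty
\left( \frac{\log m_k}{\varphi_k} - \frac{\log m_k}{\varphi_{k+1}} \right)
\le \sum_{k=0}^\infty \int_{\varphi_k}^{\varphi_{k+1}} \frac{\log x}{x^2}\,dx
\le \int_1^\infty \frac{\log x}{x^2}\,dx = 1.
$$

(ii) Either one of $m_k$, $m_{k+1}$ is a value of $\varphi$, or
$m_k m_{k+1} = q_{k+2}/q_k \ge 2$. Thus
$m_k m_{k+1} \ge c := \min(\varphi(1),2) > 1$, and
\begin{equation*}
\frac{\log c}{\varphi_{k+1}}
\le \frac{\log m_k}{\varphi_k} + \frac{\log m_{k+1}}{\varphi_{k+1}}.
\qedhere
\end{equation*}
\end{proof}

\section{A condition for Kurzweil type approximation}\label{sec3}

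We work on the circle $\mathbb T = \mathbb R/\mathbb Z$, with Lebesgue measure
$\mu$ and open balls $B(x,r)$. The following lemma is a form of the divergence
half of \cite[Theorem 1.2]{FK}. Its proof is where the main simplification
lies.

\begin{lemma}\label{cover}
Let $\psi(n)$ be positive and monotone decreasing, and put
$$
h_k(n) := \min\left( \psi(n), \frac{1}{q_{k+1}} \right), \qquad
w_k := \sum_{q_k \le n < q_{k+1}} h_k(n).
$$
If $\sum_k w_k = \infty$, then
$\liminf_{n\to\infty} \|n\theta - s\|/\psi(n) = 0$ for almost every $s$.
\end{lemma}

\begin{proof}
Let
$$
A_k := \mathbb T \setminus \bigcup_{n=1}^{q_k} B(n\theta,\psi(n)).
$$
These sets decrease, and $A_k$ consists of at most $q_k$ disjoint arcs, some
of which may be points. We claim that if $q_k > 4$, then
\begin{equation}\label{local}
\mu(I \setminus A_{k+1}) \ge \frac{w_k}{2q_k}
\quad \text{for every arc $I$ of length } \frac{4}{q_k}.
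\end{equation}

Since $\gcd(p_k,q_k) = 1$, there is $1 \le j \le q_k$ such that $jp_k/q_k$
lies within $1/(2q_k)$ of the midpoint of $I$. Let $P$ be the set of
$1 \le n \le q_{k+1}$ with $n \equiv j \pmod{q_k}$. For $n \in P$,
$$
n\theta \equiv \frac{jp_k}{q_k} + \frac{n}{q_k}(q_k\theta - p_k) \pmod 1.
$$
By \eqref{cf}, the last term is less than $1/q_k$ in absolute value, and it
runs through an arithmetic progression with gaps greater than $1/(2q_{k+1})$.
The balls $B(n\theta, h_k(n)/4)$, $n \in P$, have radii at most
$1/(4q_{k+1})$, so they are disjoint and contained in $I \setminus A_{k+1}$.
Their total measure is $\frac12 \sum_{n \in P} h_k(n)$. On the other hand,
the blocks $[n, n+q_k)$, $n \in P$, cover $[q_k,q_{k+1})$ and $h_k$ is
decreasing, so $w_k \le q_k \sum_{n \in P} h_k(n)$. This proves \eqref{local}.

Suppose that $\delta := \mu(\bigcap_k A_k) > 0$. By \eqref{cf} there is $L$
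such that $8q_{k-L} \le \delta q_k$ for all $k \ge L$; in particular
$q_k \ge 8$ for these $k$. Cut each arc of $A_{k-L}$ into arcs of length
$4/q_k$ and one shorter remainder. The remainders have total measure at most
$4q_{k-L}/q_k \le \delta/2$. Hence $A_{k-L}$ contains at least $\delta q_k/8$
disjoint arcs of length $4/q_k$, and \eqref{local} gives
$$
\mu(A_{k-L}) - \mu(A_{k+1}) = \mu(A_{k-L} \setminus A_{k+1})
\ge \frac{\delta}{16}\, w_k.
$$
The sum of the left side over $k \ge L$ telescopes and is at most $L+1$. This
contradicts $\sum_k w_k = \infty$.

Therefore $\inf_{n \ge 1} \|n\theta - s\|/\psi(n) < 1$ for almost every $s$.
The functions $\psi/2, \psi/3, \dots$ also satisfy the hypothesis, so this
infimum is $0$ for almost every $s$. Outside the countable set
$\{n\theta : n \ge 1\}$ all the terms are positive, so the limit inferior is
$0$ as well.
\end{proof}

\section{Proof of the main theorem}\label{proof}

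In both directions we use the number
$$
x_k := \frac{q_{k+1}}{m_k} = \max\left( q_k, \frac{q_{k+1}}{\varphi_k} \right),
\qquad q_k \le x_k \le q_{k+1}.
$$

Suppose first that \eqref{condition} holds, and take
$\psi(n) = 1/(n\varphi(n))$ in Lemma~\ref{cover}. For $n < q_{k+1}$, both
$n\varphi(n)$ and $q_{k+1}$ are at most $(n + x_k)\varphi_{k+1}$. Hence
$$
\varphi_{k+1} w_k
\ge \sum_{q_k \le n < q_{k+1}} \frac{1}{n + x_k}
\ge \log \frac{q_{k+1} + x_k}{q_k + x_k}
\ge \log \frac{m_k + 1}{2}
\ge \frac{\log m_k}{2},
$$
where the last two steps use $q_k \le x_k$ and $m_k + 1 \ge 2\sqrt{m_k}$.
By Proposition~\ref{series}(i) we have $\sum_k w_k = \infty$, and
Lemma~\ref{cover} gives \eqref{liminf}.

Suppose now that \eqref{condition} fails. Fix an integer $M \ge 1$ and let
$$
E_k := \bigcup_{q_k \le n < q_{k+1}}
B\left( n\theta, \frac{M}{n\varphi(n)} \right).
$$
As in \cite{Kim}, we split the range of $n$ at $x_k$. The balls with
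$n \ge x_k$ have total measure at most
$$
\frac{2M}{\varphi_k} \sum_{x_k \le n < q_{k+1}} \frac1n
\le \frac{2M(1 + \log m_k)}{\varphi_k}.
$$
If $s$ lies in a ball with $q_k \le n < x_k$, then $x_k = q_{k+1}/\varphi_k$.
The triangle inequality, used as in the classical transference arguments
\cite[Chapter V]{Cassels}, gives
$$
\|q_k s\| \le n\|q_k\theta\| + q_k\|n\theta - s\|
< \frac{1}{\varphi_k} + \frac{M}{\varphi_k} \le \frac{2M}{\varphi_k},
$$
and the set of such $s$ has measure at most $4M/\varphi_k$. Therefore, by
Proposition~\ref{series}(ii),
$$
\sum_{k=0}^\infty \mu(E_k)
\le 2M \sum_{k=0}^\infty \frac{3 + \log m_k}{\varphi_k} < \infty.
$$
By the first Borel--Cantelli lemma, almost every $s$ lies in only finitely
many $E_k$, and so satisfies $\liminf_n n\varphi(n)\|n\theta - s\| \ge M$.
Since $M$ is arbitrary, the limit inferior is $\infty$ for almost every $s$.
This proves Theorem~\ref{thm}. \qed

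\end{document}
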